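\documentclass{amsart}
\usepackage{amssymb,mathrsfs,array}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SCl}{SCl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\grp}{\mathfrak{p}}
\newcommand{\grq}{\mathfrak{q}}
\newcommand{\gra}{\mathfrak{a}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\wh}{\widehat}
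\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Distribution of optimal embeddings]{The distribution of optimal embeddings among the spinor genera of quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\scrG$ be a genus of quaternion orders over a number field $F$, and let $B$ be a quadratic order with an optimal embedding into a member of $\scrG$. Xue and Yu reduced to local conditions the question of whether some spinor genus in $\scrG$ receives no optimal embedding of $B$. We determine the exact share that each spinor genus receives, with no restriction on $\scrG$, on $B$ or on the dyadic primes of $F$. It follows that either $B$ is selective, or any two shares differ by a factor of at most $\max\{4,q_F+1\}$, where $q_F$ is the largest norm of a dyadic prime. This constant is attained over every $F$. We also obtain a spinor trace formula and a relative conductor formula for all genera.
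\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a quaternion algebra over a number field $F$, and let $K/F$ be a quadratic field extension that embeds into $D$. By an order we mean an $O_F$-order of full rank. Fix a genus $\scrG$ of orders in $D$, that is, a class of everywhere locally isomorphic orders. Two members of $\scrG$ lie in the same \emph{spinor genus} if their profinite completions are conjugate under $D^\times\wh D^1$, where $\wh D^1$ is the group of finite ideles of reduced norm $1$.

For orders $B\subset K$ and $\calO\in\scrG$, let $\Emb(B,\calO)$ be the set of \emph{optimal embeddings}, namely the $F$-embeddings $\varphi:K\to D$ with $\varphi(K)\cap\calO=\varphi(B)$. Let $m(B,\calO)$ be the number of its $\calO^\times$-conjugacy classes, and let $m_\grp(B)$ be the corresponding number for the completions at a finite prime $\grp$. We always assume that
\begin{equation}\label{eq:star}
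m_\grp(B)\neq0\quad\text{for all }\grp.\tag{$*$}
\end{equation}
Put $\Delta(B,\calO)=1$ if $B$ embeds optimally into some order in the spinor genus of $\calO$, and $\Delta(B,\calO)=0$ otherwise. One calls $B$ \emph{(optimally spinor) selective} for $\scrG$ if both values occur.

The modern study of selectivity begins with Chinburg and Friedman \cite{CF}. Optimal selectivity for Eichler orders was settled by Maclachlan \cite{Mac} for square-free levels, and by Arenas, Arenas-Carmona and Contreras \cite{AAC} and Voight \cite[Chapter~31]{Voight} for all levels. For a general genus, let $\Sigma_\scrG$ be the spinor genus field. Its Galois group over $F$ permutes the spinor genera simply transitively, and $\rho(\calO,\calO')$ denotes the element that carries the spinor genus of $\calO$ to that of $\calO'$. Given $\varphi\in\Emb(B_\grp,\calO_\grp)$, let $\calE_\grp$ be the set of $g\in D_\grp^\times$ with $g^{-1}\varphi g\in\Emb(B_\grp,\calO_\grp)$. Our starting point is the main theorem of Xue and Yu.

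\begin{thm}[{\cite[Theorem~2.15]{XY}}]\label{thm:XY}
The order $B$ is selective for $\scrG$ if and only if $K\subseteq\Sigma_\scrG$ and $\Nr(\calE_\grp)=\Nm(K_\grp^\times)$ at each prime $\grp$ that is non-split in $K$ and at which $\scrG$ has Eichler invariant zero. In that case $\Delta(B,\calO)=\rho(\calO,\calO')|_K+\Delta(B,\calO')$ in $\Gal(K/F)=\Z/2\Z$.
\end{thm}

Peng and Xue \cite{PX} made the local condition explicit for Bass orders subject to a restriction at the dyadic primes. The recent spinor type number formula of Lin and Xue \cite{LX} still excludes Eichler invariant zero because of the limits of selectivity theory.

Selectivity only records whether a certain count vanishes. Let $\SCl(\calO)=\wh F^\times/\Nr(D^\times)\Nr(\wh\calO^\times)$ be the spinor class group. Let $\Cl_{\mathrm{sc}}(\calO)$ be the set of locally principal right ideal classes with trivial image in it, and put
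\[
T(B,\calO):=\sum_{[I]\in\Cl_{\mathrm{sc}}(\calO)}m(B,\calO_l(I)),
\]
where $\calO_l(I)$ is the left order of $I$. This number depends only on the spinor genus of $\calO$, and it is positive exactly when $\Delta(B,\calO)=1$. It equals $m(B,\calO)$ if $D$ is split at some archimedean place; see \cite[\S4]{XY}.

Our main theorem (Theorem~\ref{thm:main}) determines how $T(B,\calO)$ varies over the spinor genera. For every pair $(B,\scrG)$ we have
\[
T(B,\calO)=\bigl(1+\beta(B,\calO)\bigr)\frac{h(B)}{|\SCl(\calO)|}\prod_\grp m_\grp(B),
\]
where $h(B)$ is the class number of $B$. The \emph{bias} $\beta(B,\calO)\in[-1,1]$ is a product of local factors, and we evaluate every factor in closed form (Theorems~\ref{thm:ram} and~\ref{thm:inert}). The numbers $m_\grp(B)$ are those of the classical trace formula. They are common to all spinor genera, and we do not evaluate them. Theorem~\ref{thm:XY} concerns the extreme case $\beta=\pm1$, which turns out to be isolated: if $B$ is not selective, then
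\[
T(B,\calO)\le\max\{4,\,q_F+1\}\;T(B,\calO')\qquad\text{for all }\calO,\calO'\in\scrG,
\]
where $q_F$ is the largest norm of a dyadic prime of $F$. The constant is best possible for every $F$. The theorem also settles the case of the spinor trace formula left open in \cite[Remark~4.4(c)]{XY}, and it extends Maclachlan's relative conductor formula to all genera (Corollary~\ref{cor:mac}).

Optimal embeddings are primitive representations by a ternary lattice, and much is known on that side. Spinor exceptions were determined by Schulze-Pillot \cite{SP80} and, at general dyadic primes, by Xu \cite{Xu00}. Beli \cite{Beli} treats dyadic relative spinor norms in all ranks. Earnest, Hsia and Hung \cite{EHH} determined primitive spinor exceptions at non-dyadic and unramified dyadic primes. By work of Kneser \cite{Kneser} and Schulze-Pillot \cite{SP84}, representation masses are constant on two halves of a genus and their difference is an Euler product; see also Snitz \cite{Snitz}. Closest to the present paper is the work of Xu \cite{Xu01}, who proved mass formulas twisted by quadratic characters and determined, from Jordan decompositions, the numbers whose masses differ between ternary spinor genera. We therefore claim no novelty for the existence of a product formula, or for deciding when a twisted density vanishes. Our contribution is the exact ratio of the twisted to the untwisted primitive density at every prime, together with the sharp bound that it implies.

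The method avoids any classification of orders or lattices. Local embeddings form a quadric surface. We show that those landing in a given order either form a tube of constant width around an arc of a plane section, or are a union of large balls that can be handled directly. Section~\ref{sec:tube} sets up this description. Sections~\ref{sec:ram} and~\ref{sec:inert} compute the local bias at ramified and inert primes, and Section~\ref{sec:global} proves the main theorem.

\medskip
\textbf{Notation.} A subscript $\grp$ denotes completion, and a hat denotes $\otimes_\Z\wh\Z$. We write $\Nr$ for the reduced norm, and $\Nm$, $\Tr$ for the norm and trace of $K/F$. The symbol $(K,-1)$ denotes the quaternion algebra $K\oplus K\bfj$ with $\bfj^2=-1$ and $\bfj\gamma=\bar\gamma\bfj$ for $\gamma\in K$.

\section{The local embedding sets}\label{sec:tube}

In Sections~\ref{sec:tube}--\ref{sec:inert}, $F$ is a finite extension of $\Q_p$, with valuation ring $R$, uniformizer $\pi$, valuation $v$ and residue field of order $q$. Put $e=v(2)$. Let $K/F$ be a quadratic field extension, $\eta$ its quadratic character, and $f$ the conductor exponent of $\eta$. Let $\calO$ be any order in a quaternion $F$-algebra $D$. Write $O_K=R[\omega]$, $\delta=\omega-\bar\omega$ and $B_i=R[\pi^i\omega]$.

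Give the space $V$ of trace zero quaternions the quadratic form $Q(y)=y^2/\delta^2$. The map $\varphi\mapsto\varphi(\delta)$ identifies the embeddings $K\to D$ with the points of
\[
X:=\{y\in V\mid Q(y)=1\}.
\]
Put $\Lambda=\{\alpha-\bar\alpha\mid\alpha\in\calO\}$. Then $\varphi(\delta)\in\pi^{-i}\Lambda$ if and only if $\varphi(\pi^i\omega)\in\calO+F$. By integrality, this is impossible for $i<0$ and is equivalent to $\varphi(B_i)\subseteq\calO$ for $i\ge0$. Let $i_0$ be the least $i$ for which it occurs, and put
\[
L=\pi^{-i_0}\Lambda,\qquad L_j=\pi^{-j}L,\qquad Z_j=X\cap L_j.
\]
Thus $Z_{-1}=\emptyset$, and $\Emb(B_{i_0+j},\calO)=Z_j\smallsetminus Z_{j-1}$ for $j\geq 0$. Fix a point $x\in Z_0$.

The group $D^\times$ acts transitively on $X$ by conjugation, and we define a sign by $\kappa(y,gyg^{-1})=\eta(\Nr g)$. It satisfies $\kappa(x,z)=\kappa(x,y)\kappa(y,z)$. Since $(y+z)y=z(y+z)$ and $\Nr(y+z)=\Nm(\delta)Q(y+z)$, we have
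\begin{equation}\label{eq:kappa}
\kappa(y,z)=\eta(Q(y+z))\qquad(z\ne-y).
\end{equation}
Here $Q(y+z)\neq0$ because $y^\perp$ is anisotropic. Let $\mu$ be a measure on $X$ invariant under the orthogonal group of $V$.

\begin{defn}
Put $M_j=\mu(Z_j)$ and $M_j^*=\int_{Z_j}\kappa(x,y)\,d\mu(y)$. For each $j\ge0$ with $Z_j\neq Z_{j-1}$, the \emph{local bias} is
\[
\beta_j=\frac{M_j^*-M_{j-1}^*}{M_j-M_{j-1}}.
\]
\end{defn}

Thus $\beta_j$ is the mean sign of the optimal embeddings of $B_{i_0+j}$. Statements about $\beta_j$ refer only to those $j$ for which it is defined. Changing $x$ multiplies all the $\beta_j$ by one sign.

\begin{lem}\label{lem:algebra}
For every $y\in X$, we have $\kappa(y,-y)=1$ if and only if $D\simeq(K,-1)$. If $D\not\simeq(K,-1)$, then all $\beta_j$ vanish.
\end{lem}

\begin{proof}
Use the embedding $y$ to write $D=K\oplus K\bfj$ with $\bfj y=-y\bfj$. Then $\kappa(y,-y)=\eta(-\bfj^2)$, which gives the first claim. If this sign is $-1$, then $y\mapsto-y$ preserves $Z_j$ and reverses $\kappa(x,\cdot)$.
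\end{proof}

\emph{Until the end of Section~\ref{sec:inert} we assume that $D\simeq(K,-1)$.} Write $D=K\oplus K\bfj$ by means of the embedding $x$, with $\bfj^2=-1$. Identify $K$ with $x^\perp$ through $\gamma\mapsto2\delta\gamma\bfj$, so that $Q(\alpha x+\gamma)=\alpha^2+4\Nm\gamma$. Put $\zeta(y,z)=Q(y-z)/4$. A point $y\in X$ has coordinates $\zeta=\zeta(x,y)\in F$ and $\gamma\in K$ with
\begin{equation}\label{eq:coord}
y=(1-2\zeta)x+\gamma,\qquad\Nm\gamma=\zeta(1-\zeta).
\end{equation}
By \eqref{eq:kappa}, we have $\kappa(x,y)=\eta(1-\zeta)=\eta(\zeta)$ for $y\neq\pm x$. The \emph{parameter} $w=\gamma/\zeta$ maps $X\smallsetminus\{x\}$ bijectively onto $\{w\in K\mid\Nm w\neq-1\}$, and
\begin{gather}
\zeta^{-1}=1+\Nm w,\qquad y-x=\zeta(w-2x),\label{eq:stereo}\\
\zeta(y,y')=(\zeta-\zeta')^2+\Nm(\gamma-\gamma')=\zeta\zeta'\Nm(w-w').\label{eq:dist}
\end{gather}
Replacing $y$ by $-y$ replaces $\zeta$ by $1-\zeta$. Hence at least one of $\pm y$ has $v(\zeta)\le0$, or equivalently $w\in O_K$. Such coordinates are available at any base point of $X$.

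For $y\in X$ put
\[
\gra_m(y)=\{u\in y^\perp\mid v(Q(u)/4)\ge m\},\qquad U_m(y)=\{z\in X\mid v(\zeta(y,z))\ge m\},
\]
and write $\gra_m=\gra_m(x)=\{\gamma\in K\mid v(\Nm\gamma)\ge m\}$. Let $m\ge0$. By \eqref{eq:coord} we have $U_m(y)\subseteq Ry+\gra_m(y)$, and by \eqref{eq:dist} the sets $U_m(y)$ partition $X$. They all have the same measure, and $\kappa(x,\cdot)$ is constant on each of them if $m\ge f$.

We normalize $\mu$ as the Leray measure $|d\zeta\,d\gamma/d(\zeta^2-\zeta+\Nm\gamma)|$, where $R$ and $O_K$ have volume $1$. For $m\ge1$, Hensel's lemma shows that $\gamma:U_m(x)\to\gra_m$ is a measure-preserving bijection.

\begin{lem}\label{lem:width}
Let $L'\subset V$ be a lattice containing $x$ and $\gra_m$, where $m\ge0$. Then $\gra_m(y)\subseteq L'$ for all $y\in X\cap L'$. In particular, $X\cap L'$ is a union of sets $U_m(y)$.
\end{lem}

\begin{proof}
Replacing $y$ by $-y$, we may assume that $w\in O_K$. The reflection in $y-x$ interchanges $x$ and $y$, so it maps $\gra_m$ onto $\gra_m(y)$. It sends $u\in\gra_m$ to $u-\Tr(u\bar w)(y-x)$, which lies in $L'$.
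\end{proof}

We now introduce the data in terms of which the biases will be expressed. Let $b$ be the largest value of $v(\Nm u)$ on the primitive vectors $u$ of the lattice $L\cap K$. Then
\begin{equation}\label{eq:b}
\gra_{b-1}\subseteq L.
\end{equation}
Indeed, if $\gamma\in K\smallsetminus L$, then $\pi^i\gamma$ is primitive for some $i\ge1$, so $v(\Nm\gamma)\le b-2$.

Suppose for the rest of this section that $b\ge1$, and choose a primitive $u$ with $v(\Nm u)=b$. For $t\in R$, the value $Q(x+tu)\in1+4\pi R$ is the square of a unit. Since $Z_{-1}=\emptyset$, it follows that $x+tu\notin\pi L$. Hence $x,u$ extend to a basis $x,u,u'$ of $L$. With $P=Rx+Ru'$ and $P_j=\pi^{-j}P$, we obtain
\begin{equation}\label{eq:normal}
L_j=P_j+\gra_{b-2j}.
\end{equation}
The plane $E=FP$ meets $K=x^\perp$ in a line $Fw_0$. Scale $w_0$ so that $\theta=-\Nm w_0$ has valuation $0$ or $1$. We make $E$ into the quadratic \'etale algebra $F[\sqrt\theta]$ by putting $x=1$ and $w_0=2\sqrt\theta$. Its norm form $\Nm_E$ is then the restriction of $Q$. Let $O_E$ be its maximal order, and put $f_E=v(\disc O_E)$.

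\begin{defn}\label{defn:inv}
Let $k$ be the conductor exponent of the order $P\cap O_E$, and put
\[
a=v(\disc(P\cap O_E))-4e=2k+f_E-4e.
\]
When $a$ is even, put $n_E=2e+1-f_E$ if $E/F$ is ramified, and $n_E=2e$ otherwise. We call $P$ \emph{exceptional} if $E\simeq F\times F$ and $P$ contains $(\pi^{-1},0)$ or $(0,\pi^{-1})$.
\end{defn}

The results below hold for every choice of $u$ and $u'$. Once $x$ is known, the data $(b,E,a)$ are obtained by linear algebra. Finding $x$ is a finite search, since a lattice meets $X$ as soon as $Q$ takes a value in $1+4\pi R$ on it.

\begin{lem}\label{lem:parity}
We have $a\le b$ and $a\equiv v(\theta)\pmod 2$. If $K/F$ is unramified, then $a$ and $b$ are even. If $K/F$ is ramified, they have opposite parity.
\end{lem}

\begin{proof}
The congruence and the unramified case are clear. Choose $\gamma\in Fw_0$ with $v(\Nm\gamma)\in\{b-1,b\}$. By \eqref{eq:b} it lies in $L\cap E=P$. As an element of $E$ it is integral, with discriminant $-16\Nm\gamma$, so $a\le b$. If $K/F$ is ramified and $v(\Nm\gamma)=b$, then $v(\Nm(u-t\gamma))>b$ for some $t\in R$. As $u-t\gamma$ is primitive, this is impossible.
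\end{proof}

\begin{lem}\label{lem:member}
Let $j\ge0$, and let $\xi=\alpha x+\gamma\in E$ satisfy $v(\Nm_E\xi)\ge\min\{0,v(\Tr_E\xi)\}$. If $P$ is not exceptional, then
\[
\xi\in P_j\iff v(\Nm\gamma)\ge a-2j.
\]
If $P$ is exceptional, then $k=0$. For a suitable ordering of the factors of $E$, the only change in this case is that $P_j$ also contains those $\xi$ whose first coordinate has valuation $-j-1$.
\end{lem}

\begin{proof}
Write $O_E=R[\varepsilon]$. Since $1\in P_j$, we have $P_j\cap O_E=R+(P_j\cap R\varepsilon)$. This is the order of conductor exponent $\max\{k-j,0\}$. As $\xi$ has discriminant $-16\Nm\gamma$, the claim follows for $\xi\in O_E$.

If $\xi\notin O_E$, the Newton polygon of its characteristic polynomial shows that $E=F\times F$ and that exactly one coordinate of $\xi=(\xi_1,\xi_2)$, say $\xi_i$, is non-integral. Let $\varepsilon_1,\varepsilon_2$ be the two primitive idempotents, and write $P\cap F\varepsilon_i=\pi^{k_i}R\varepsilon_i$. Subtracting the integral coordinate, we see that $\xi\in P_j$ if and only if $v(\xi_1-\xi_2)\ge k_i-j$.

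Taking $\varepsilon=\varepsilon_1$ or $\varepsilon_2$ above gives $k=\max\{k_1,0\}=\max\{k_2,0\}$. So $k_1=k_2=k$ unless $P$ is exceptional. In the exceptional case $k=0$, and we may assume $k_1<0$. Since $(\pi^{k_1+1},\pi^{-k_1-1})\in X$ does not lie in $\pi P$, we have $k_1+k_2\ge-1$. Thus $(k_1,k_2)=(-1,0)$.
\end{proof}

The conic $C=X\cap E$ is the group of elements of norm $1$ in $E$. Put $H_j=C\cap P_j$. By Lemma~\ref{lem:member} and its proof, either $H_j$ is the group of elements of norm $1$ in the order $P_j\cap O_E$, or $E$ is split and $H_j$ is a union of cosets of $C\cap O_E$. By \eqref{eq:kappa}, the function $\chi=\kappa(x,\cdot)$ on $C$ is the character given by
\begin{equation}\label{eq:chi}
\chi(\xi/\bar\xi)=\eta(\Nm_E\xi)\qquad(\xi\in E^\times).
\end{equation}
The point of $C$ with parameter $w=tw_0$ is $(t\sqrt\theta-1)/(t\sqrt\theta+1)$. Hence $\nu=dt/|1-\theta t^2|$ is a Haar measure on $C$. Substituting $1/(\theta t)$ for $t$ gives
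\begin{equation}\label{eq:smallarc}
\nu(C\cap U_m(x))=q^{-\lceil(m-v(\theta))/2\rceil}\qquad(m\ge1).
\end{equation}

\begin{prop}\label{prop:tube}
Suppose that $j\geq0$ and $m:=b-2j\ge1$. Then $Z_j=\bigcup_{h\in H_j}U_m(h)$, and
\[
M_j=q^{j-\lfloor b/2\rfloor}\nu(H_j).
\]
If also $m\ge f$, then $M_j^*=q^{j-\lfloor b/2\rfloor}\int_{H_j}\chi\,d\nu$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:width}, $Z_j$ is a union of sets $U_m(y)$. We must show that each of them meets $C$. Replacing $y$ by $-y$, assume that $v(\zeta)\le0$. By \eqref{eq:normal} there is $\epsilon\in\gra_m$ with $\gamma-\epsilon\in Fw_0$. For $w'=w-\epsilon/\zeta\in Fw_0$, the element
\[
\zeta(1+\Nm w')=1-\Tr(\epsilon\bar w)+\Nm(\epsilon)/\zeta
\]
is a unit. So $w'$ is the parameter of a point $h\in C$, and \eqref{eq:dist} gives $v(\zeta(y,h))=v(\Nm\epsilon)\ge m$.

For $h\in C$, the set $C\cap U_m(h)$ is the translate of $C\cap U_m(x)$ by $h$. By \eqref{eq:smallarc} and Lemma~\ref{lem:parity}, the quotient $\mu(U_m(h))/\nu(C\cap U_m(h))$ equals $q^{-\lfloor m/2\rfloor}$. Both formulas follow.
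\end{proof}

It remains to measure $H_j$. When $\theta$ is a unit, let $d_i$ be the number of $t\in R/\pi^iR$ with $\theta t^2\equiv1\pmod{\pi^i}$. If $E$ is a field, then $\theta$ has quadratic defect $\pi^{n_E}R$, and $n_E$ is odd exactly when $E/F$ is ramified; cf.~\cite[\S63A]{OM}. The congruence $t^2\equiv1\pmod{\pi^i}$ means $v(t-1)\ge i/2$ for $i\le2e$, and $t\equiv\pm1\pmod{\pi^{i-e}}$ for $i>2e$. Therefore
\begin{equation}\label{eq:d}
d_i=\begin{cases}q^{\lfloor i/2\rfloor}&\text{if }0\le i\le n_E,\\0&\text{if $i>n_E$ and $E$ is a field},\\2q^e&\text{if $i>n_E$ and $E$ is split}.\end{cases}
\end{equation}

\begin{lem}\label{lem:length}
Suppose that $P$ is not exceptional. If $a$ is odd, then $C=\pm(C\cap U_1(x))$ and $\nu(H_j)=2q^{-\max\{a-2j-1,\,0\}/2}$. If $a$ is even, then $\nu(H_j)=\ell(j-a/2)$, where
\[
\ell(i)=\begin{cases}
2q^i&\text{if }i<0,\\
q^{\lfloor i/2\rfloor}&\text{if }0\le i<n_E,\\
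2q^{(n_E-1)/2}&\text{if $i\ge n_E$ and $E$ is ramified},\\
q^{e-1}(q+1)&\text{if $i\ge n_E$ and $E$ is an unramified field},\\
q^{e-1}(q-1)(2(i-n_E)+1)&\text{if $i\ge n_E$ and $E$ is split}.
\end{cases}
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:member}, $H_j$ is defined in $C$ by $v(\zeta(1-\zeta))\ge a-2j$. If $a-2j\ge1$, it is the disjoint union of the two sets $\pm(C\cap U_{a-2j}(x))$, and \eqref{eq:smallarc} applies. If $a$ is odd, then $v(\zeta(1-\zeta))$ is odd on $C\smallsetminus\{\pm x\}$, hence positive. This finishes the odd case.

If $a$ is even and $i=j-a/2\ge0$, then $H_j$ is defined by $v(\zeta)\ge-i$. The definition of $\nu$ gives
\begin{equation}\label{eq:shell}
\nu\{v(\zeta)\ge0\}=\frac{q+1-d_1}{q},\qquad\nu\{v(\zeta)=-i\}=d_i-\frac{d_{i+1}}q\quad(i\ge1).
\end{equation}
Now add these terms using \eqref{eq:d}.
\end{proof}

\section{The local bias at a ramified prime}\label{sec:ram}

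In this section $K/F$ is ramified. Thus $f=1$ if $q$ is odd, and $f\ge2$ if $q$ is even. Cancellation in $M_j^*$ has two sources, the width of the tube and the character $\chi$. We take them in turn.

\begin{lem}\label{lem:wide}
If $j\geq0$ and $b-2j\le f$, then $M_j^*=0$. If $q$ is odd, then $\mu(U_0(x))=(q-\eta(-1))/q$.
\end{lem}

\begin{proof}
By \eqref{eq:b} and Lemma~\ref{lem:width}, $Z_j$ is a union of sets $U_{f-1}(y)$. By homogeneity it suffices to show that $\kappa(x,\cdot)$ has integral zero on $U_{f-1}(x)$.

If $q$ is even, then $\zeta\equiv\Nm\gamma\pmod{\pi^f}$ on this set. The norm induces a bijection $\gra_{f-1}/\gra_f\to\pi^{f-1}R/\pi^fR$, because it acts on the residue field by squaring. So the integral is a multiple of $\sum\eta(1-\zeta)$, taken over $\zeta\in\pi^{f-1}R/\pi^fR$. This sum is zero.

If $q$ is odd, then $U_0(x)$ reduces onto the smooth conic $\zeta(1-\zeta)=t^2$ over the residue field, with fibers of measure $1/q$. The two points with $\zeta\in\{0,1\}$ have sign $1$. Every other $\zeta$ carries $1+\eta(\zeta(1-\zeta))$ points of sign $\eta(\zeta)$. So there are $q-\eta(-1)$ points, and their signs add up to $2+\sum_{\zeta\ne0,1}(\eta(\zeta)+\eta(1-\zeta))=0$.
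\end{proof}

Suppose that $b\ge1$. If $E\simeq K$, then $\chi$ is trivial and we put $\lambda=-\infty$. Otherwise let $\eta_E$ be the character attached to $E$ (trivial if $E$ is split), let $f'$ be the conductor exponent of $\eta\eta_E$, and put
\[
\lambda=f+\max\{f',1\}-2e-2.
\]

\begin{lem}\label{lem:lambda}
If $E\not\simeq K$, then the maximum of $v(\Nm\gamma)$ on $\{h\in C\mid\chi(h)=-1\}$ is $\min\{\lambda,2\lambda\}$.
\end{lem}

\begin{proof}
Since $\chi(-h)=\chi(h)$, we may restrict to points with $v(\zeta)\ge v(1-\zeta)$. For these, $v(\Nm\gamma)=\min\{v(\zeta),2v(\zeta)\}$. As $4\zeta=\Nm_E(h-1)$, we must show that the maximum of $v(\Nm_E(h-1))$ on $\{\chi=-1\}$ is $f+\max\{f',1\}-2$. We use \eqref{eq:chi}.

Let $E$ be split or unramified, so that $f'=f$. For $i\geq0$, the elements of $C\cap(1+\pi^iO_E)$ are the $\xi/\bar\xi$ with $\xi\in O_E^\times\cap(1+\pi^iO_E)$. The norms of these $\xi$ fill $R^\times\cap(1+\pi^iR)$. So the maximum is $2f-2$.

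Let $E$ be ramified, with uniformizer $\varpi$ and valuation $v_E$, and write $h=\xi/\bar\xi$. After scaling by $F^\times$, either $\xi$ is a uniformizer, or $\xi\in1+R\varpi$. Accordingly, $v(\Nm_E(h-1))$ equals $f_E-1$ or $f_E-1+v_E(\xi-1)$. By the conductor-discriminant formula, $\eta\circ\Nm_E$ has conductor exponent $f+f'-f_E$.

If $f'=0$, then $f_E=f$. The character is unramified and nontrivial, so the maximum is $f-1$. If $f'>0$, then $EK/F$ is totally ramified, so the character is ramified. It is trivial on $F^\times$. Hence the largest value of $v_E(\xi-1)$ among the $\xi\in1+R\varpi$ on which it is nontrivial is $f+f'-f_E-1$. The maximum is therefore $f+f'-2$.
\end{proof}

\begin{thm}\label{thm:ram}
Let $K/F$ be ramified. Put $c=0$ if $b\le f$. Otherwise let $c$ be the least $j\ge0$ such that
\[
b-2j\le f\qquad\text{or}\qquad a-2j\le\min\{\lambda,2\lambda\}.
\]
If $c=0$, then all $\beta_j$ vanish. If $c\ge1$, then
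\begin{equation}\label{eq:profile}
\beta_j=1\quad(j<c),\qquad\beta_c=-\frac1{r-1},\qquad\beta_j=0\quad(j>c),
\end{equation}
where $r$ is the following even integer. For odd $q$,
\[
r=\begin{cases}(q-\eta(-1))/2&\text{if $a$ is odd},\\q(q-\eta(-1))/2&\text{if $a$ is even}.\end{cases}
\]
For even $q$, with $m=2c-a$,
\[
r=\begin{cases}
q^2&\text{if $m<0$, or if $4\mid m$ and $0<m<2n_E$},\\
q^2/2&\text{if }m=0,\\
2q&\text{if $a$ is even and }m=2n_E,\\
q&\text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{proof}
The case $b\le f$ follows from Lemma~\ref{lem:wide}, so let $b>f$. If $E$ is split, then $\chi$ is nontrivial on $C\cap O_E\simeq R^\times$. By the description of $H_j$ preceding \eqref{eq:chi}, it follows for every $E$ that $\chi$ is either trivial on $H_j$ or has integral zero there. If $P$ is exceptional, the latter holds for all $j$, and $c=0$ because $a=-4e$ and $\lambda\ge-2e$. Otherwise, by Lemmas~\ref{lem:member} and~\ref{lem:lambda}, $\chi$ is trivial on $H_j$ exactly when $a-2j>\min\{\lambda,2\lambda\}$.

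Proposition~\ref{prop:tube} and Lemma~\ref{lem:wide} now give $M_j^*=M_j$ for $j<c$ and $M_j^*=0$ for $j\ge c$. This proves the claim for $c=0$. For $c\geq1$ it proves \eqref{eq:profile} with $r=M_c/M_{c-1}$. Note that then $b-2c\ge f-1$.

Let $q$ be even. Then $b-2c\ge1$, so $r=q\,\nu(H_c)/\nu(H_{c-1})$. If $E$ is split or unramified, then $\lambda\ge2-2e$, and the minimality of $c$ gives $m<4e-2<2n_E$. So the last two lines in the definition of $\ell$ are not needed, and Lemma~\ref{lem:length} gives the stated values.

Let $q$ be odd and $a$ even. Then $\theta\in-R^{\times2}$, so $E$ is split if $\eta(-1)=1$ and is an unramified field otherwise. Thus $\lambda=0$. As $b$ is odd and exceeds $a$, we get $c=a/2$ and $b-2c\ge1$. Hence $r=q\,\ell(0)/\ell(-1)=q(q-\eta(-1))/2$.

Finally, let $q$ and $a$ be odd. By Lemma~\ref{lem:length}, $\chi$ is trivial. So $c=b/2$, and Proposition~\ref{prop:tube} gives $M_{c-1}=2/q$. We claim that $Z_c=U_0(x)$; the value of $r$ then follows from Lemma~\ref{lem:wide}. One inclusion holds because $O_K\subseteq L_c$. If some $y\in Z_c$ had $v(\zeta)<0$, then $w=2x+(y-x)/\zeta$ would be a unit of $O_K$ lying in $L_{c-1}$. Since $\gra_1\subseteq L_{c-1}$ by \eqref{eq:b}, we would get $O_K\subseteq L_{c-1}$. But $\pi^{-c}u\in O_K\smallsetminus L_{c-1}$.
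\end{proof}

\begin{rem}
We have $\beta_c=-1$ exactly when $r=2$. For odd $q$, this means that $a$ is odd and $q\in\{3,5\}$. This accounts for the special role of these two residue fields in \cite{PX}.
\end{rem}

\section{The local bias at an inert prime}\label{sec:inert}

In this section $K/F$ is unramified, so that $f=0$ and $\eta=(-1)^v$. Put
\[
\dist(y,z)=\max\{0,-v(\zeta(y,z))\},\qquad\text{so that}\qquad\kappa(y,z)=(-1)^{\dist(y,z)}.
\]
We call the sets $U_0(y)$ \emph{cells}. They correspond to the vertices of the Bruhat--Tits tree, which is the main tool of \cite{AAC}, but we need only the following description.

The equation $\Nm\gamma=\zeta(1-\zeta)$ is smooth modulo $\pi$ and has $q^2-q$ solutions there. So every cell has measure $(q-1)/q$. By \eqref{eq:stereo} and \eqref{eq:dist}, the function $\dist(x,\cdot)$ is constant on cells, and the parameter $w$ identifies the cells at distance $i\ge1$ from $x$ with
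\[
W_i=\{w\in O_K/\pi^iO_K\mid\Nm w\equiv-1\pmod{\pi^i}\}.
\]
We have $|W_1|=q+1$, and the reduction $W_{i+1}\to W_i$ is onto with fibers of size $q$. If $L'\supseteq Rx+O_K$ is a lattice, then $X\cap L'$ is a union of cells, and by \eqref{eq:stereo},
\begin{equation}\label{eq:cell}
\text{the cell $w\in W_i$ lies in $L'$}\iff w-2x\in\pi^iL'.
\end{equation}

Put $s=\max\{b/2,0\}$, so that $L_s\supseteq Rx+O_K$. Let $\sigma$ be the number of cells in $Z_s$, and $\sigma^*$ the sum of their signs. Thus
\begin{equation}\label{eq:Ms}
qM_s=(q-1)\sigma,\qquad qM_s^*=(q-1)\sigma^*.
\end{equation}

\begin{lem}\label{lem:tail}
For $j>s$ we have $\displaystyle\beta_j=(-1)^{j-s}\frac{(q+1)\sigma^*}{(q-1)\sigma+2}$.
\end{lem}

\begin{proof}
Let $L'\supseteq Rx+O_K$. By \eqref{eq:cell}, the lattice $\pi^{-1}L'$ contains all cells in $W_1$. It contains a cell in $W_{i+1}$ exactly when $L'$ contains its image in $W_i$. So passing from $L'$ to $\pi^{-1}L'$ changes the pair of counts by $(\sigma,\sigma^*)\mapsto(q\sigma+2,-q\sigma^*)$. This gives the formula for $j=s+1$. The same substitution multiplies $(q-1)\sigma+2$ by $q$, and the rest follows by induction.
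\end{proof}

If $b>0$, put $n=(b-a)/2\ge0$. If $b\le0$, let $n$ be the largest distance between two points of $Z_0$, and choose $x$ to be one of a pair of points at distance $n$. This is permissible because the condition $b\le0$ means $O_K\subseteq L$, which is independent of $x\in Z_0$ by Lemma~\ref{lem:width}.

\begin{lem}\label{lem:thick}
Suppose that $b\le0$. If $n$ is odd, then $\sigma^*=0$. If $n=2l$, then $l\le e$, $(q-1)\sigma=(q+1)q^l-2$ and $\sigma^*=q^l$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. Let $y\in Z_0$ be at distance $n>0$ from $x$. The reflection $\tau$ in $y-x$ is given on $X$ by
\[
\tau(z)=z-\frac{\zeta(z,x)-\zeta(z,y)}{\zeta(x,y)}\,(y-x),
\]
so it preserves $Z_0$. Moreover, $\kappa(x,\tau z)=\kappa(y,z)=(-1)^n\kappa(x,z)$. This settles the odd case.

Let $n=2l$. Choose $z$ in the cell of $W_l$ obtained by reducing the parameter of $y$. Then $z\in Z_0$ by \eqref{eq:cell}. The parameters of $y$ and $z$ are incongruent modulo $\pi^{l+1}$, so $\dist(y,z)=l$ by \eqref{eq:dist}.

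Now take $z$ as the base point, and let $w_1,w_2$ be the parameters of $x,y$. They are incongruent modulo $\pi$, again by \eqref{eq:dist}. A point at distance $i>l$ from $z$ has parameter incongruent to one of them, so it lies at distance $i+l>n$ from $x$ or from $y$. Hence $Z_0$ lies within distance $l$ of $z$.

Adjust $w_1,w_2$ modulo $\pi^l$ so that both have norm $-1$. The vectors $\xi_i=w_i-2z$ lie in $\pi^lL$ and are isotropic, and $Q(\xi_1-\xi_2)\in4R^\times$. So $Q$ takes the value $4$ on $R\xi_1+R\xi_2$, and $X$ meets $\pi^{l-e}L$. Since $Z_{-1}=\emptyset$, we get $l\le e$.

It follows that $q$ is even and that $w_1,w_2\in\pi^lL$. They form a basis of $O_K$, because $w_2\equiv tw_1\pmod\pi$ with $t\in R$ would force $t^2\equiv1$ and hence $t\equiv1$. By \eqref{eq:cell}, $Z_0$ contains every cell within distance $l$ of $z$. There are $(q+1)q^{i-1}$ cells at distance $i\geq 1$ from $z$, and $\kappa(x,z)=(-1)^l$. The formulas follow.
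\end{proof}

\begin{thm}\label{thm:inert}
Let $K/F$ be unramified. All $\beta_j$ vanish if $b\le0$ and $n$ is odd, or if $b>0$ and $P$ is exceptional. Outside these cases the biases are as follows, where $b>0$ in \textup{(2)--(7)}.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{cl|c|c|c}
&&j<s&j=s&j>s\\\hline
(1)&b\le0,\ n\text{ even}&&\dfrac{q-1}{q+1-2q^{-n/2}}&(-1)^{j-s}\\
(2)&n=0&1&1&(-1)^{j-s}\\
(3)&0<n\le n_E,\ n\text{ even}&1&\dfrac{q^2-q-1}{q^2+q-1-2q^{1-n/2}}&(-1)^{j-s}\\
(4)&0<n\le n_E,\ n\text{ odd}&1&\dfrac{-1}{2q-1-2q^{(1-n)/2}}&0\\
(5)&n>n_E,\ E\text{ unramified field}&1&\dfrac{q^2-2q-1}{q^2-1-2q^{1-e}}&(-1)^{j-s}
\end{array}
\]
In the two remaining cases $n>n_E$, and we put $c=a/2+n_E$, so that $c<s$.
\begin{enumerate}
\item[(6)] Let $E$ be ramified. If $c\le0$, all $\beta_j$ vanish. If $c\ge1$, then \eqref{eq:profile} holds with $r=2q$.
\item[(7)] Let $E$ be split. Then $\beta_j=1$ for $j\le c$, and for $j>c$,
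\[
\beta_j=\frac{(-1)^{j-c}(q+1)}{q+1+2(\min\{j,s\}-c)(q-1)+\epsilon_j},
\]
where $\epsilon_s=2(q-q^{1-e})/(q-1)$ and $\epsilon_j=0$ for $j\ne s$.
\end{enumerate}
\end{thm}

\begin{proof}
For $b\le0$, combine Lemmas~\ref{lem:tail} and~\ref{lem:thick}. Let $b=2s>0$, and suppose first that $P$ is not exceptional. The set $\{v(\zeta)=-i\}$ in \eqref{eq:shell} has sign $(-1)^i$, and it has measure zero for odd $i<n_E$. So Proposition~\ref{prop:tube} and Lemma~\ref{lem:length} give
\begin{equation}\label{eq:thin}
M_j=q^{j-s}\ell(j-a/2),\qquad M_j^*=q^{j-s}\ell^*(j-a/2)\qquad(0\le j<s),
\end{equation}
where
\[
\ell^*(i)=\begin{cases}0&\text{if $i\ge n_E$ and $E$ is ramified},\\(-1)^iq^{e-1}(q-1)&\text{if $i\ge n_E$ and $E$ is split},\\\ell(i)&\text{otherwise}.\end{cases}
\]
This yields the stated values for $j<s$. (In case (7), $c=k\ge0$.)

Next we count the cells in $L_s=P_s+O_K$. By \eqref{eq:cell}, a cell in $W_i$ lies in $L_s$ if and only if it has a representative $tw_0$, with $t\in R$, such that $\xi=\pi^{-i}(tw_0-2x)\in P_s$. Here $\theta t^2\equiv1\pmod{\pi^i}$, and
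\[
\Tr_E\xi=-4\pi^{-i},\qquad\Nm_E\xi=4\pi^{-2i}(1-\theta t^2).
\]
So Lemma~\ref{lem:member} applies, and $\xi\in P_s$ if and only if $i\le n$. Therefore
\[
\sigma=\sum_{i=0}^nd_i,\qquad\sigma^*=\sum_{i=0}^n(-1)^id_i.
\]
In cases (2)--(6) put $n'=\min\{n,n_E\}$. Then \eqref{eq:d} gives
\[
\bigl((q-1)\sigma+2,\ \sigma^*\bigr)=\begin{cases}
\bigl((q+1)q^l,\ q^l\bigr)&\text{if }n'=2l,\\
\bigl(2q^{l+1},\ 0\bigr)&\text{if }n'=2l+1.
\end{cases}
\]
In case (7) it gives
\[
(q-1)\sigma+2=\bigl(q+1+2(s-c)(q-1)\bigr)q^e,\qquad\sigma^*=(-1)^{s-c}q^e.
\]
The values for $j>s$ now follow from Lemma~\ref{lem:tail}. Those for $j=s$ follow from \eqref{eq:Ms} and \eqref{eq:thin}, which give
\[
\beta_s=\frac{(q-1)\sigma^*-\ell^*(n-1)}{(q-1)\sigma-\ell(n-1)}.
\]

Finally, let $P$ be exceptional. Then $H_j=\{(t,t^{-1})\mid-j-1\le v(t)\le j\}$ and $\chi(t,t^{-1})=(-1)^{v(t)}$. So $M_j^*=0$ for $j<s$. The count of cells in $L_s$ is that of case (7) with $c=0$, except that Lemma~\ref{lem:member} adds $d_{n+1}/2=q^e$ cells at distance $n+1=s+2e+1$. Hence $\sigma^*=0$, and all $\beta_j$ vanish.
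\end{proof}

\begin{cor}\label{cor:gap}
Let $K/F$ be ramified or unramified, and suppose that $|\beta_j|\ne1$. If $K/F$ is unramified and $q$ is even, then $|\beta_j|\le\max\{3/5,\,q/(q+2)\}$. In all other cases $|\beta_j|\le1/2$.
\end{cor}

\begin{proof}
In Theorem~\ref{thm:ram} and in case (6), $r$ is even, so $|\beta_j|\le1/3$. In case (7) we have $|\beta_j|\le(q+1)/(3q-1)$, which is $3/5$ for $q=2$ and at most $1/2$ otherwise. It remains to bound the four fractions in the table. For odd $q$, cases (3) and (4) do not occur, and the fractions in (1) and (5) equal $1$.

Let $q$ be even. Each denominator increases with $n$ or with $e$. In (1) the value is $1$ for $n=0$ and at most $q/(q+2)$ otherwise. In (3) it is at most $(q^2-q-1)/(q^2+q-3)<q/(q+2)$. In (4) it is $-1$ for $(q,n)=(2,1)$ and has absolute value at most $1/2$ otherwise. In (5) with $q=2$, it is $-1$ for $e=1$ and has absolute value at most $1/2$ otherwise. In (5) with $q\ge4$, it is positive and at most $(q^2-2q-1)/(q^2-3)<q/(q+2)$.
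\end{proof}

\section{The distribution theorem}\label{sec:global}

We return to the global setting of the introduction, and fix an embedding $\varphi:K\to D$. At a finite prime $\grp$ that is non-split in $K$, apply the preceding sections to $\calO_\grp$. This gives an integer $i_{0,\grp}$, a base point $x_\grp$ and local biases $\beta_{\grp,j}$. Let $i_\grp(B)$ be the exponent of $\grp$ in the conductor of $B$, and put $j_\grp(B)=i_\grp(B)-i_{0,\grp}$. Define
\[
\beta_\grp(B,\calO)=\kappa_\grp(\varphi,x_\grp)\,\beta_{\grp,\,j_\grp(B)}.
\]
This is the mean of $\kappa_\grp(\varphi,\cdot)$ on $\Emb(B_\grp,\calO_\grp)$. At split primes the character $\eta_\grp$ is trivial, and we put $\beta_\grp(B,\calO)=1$.

For almost all $\grp$, the character $\eta_\grp$ is unramified and $\Emb(B_\grp,\calO_\grp)$ is the $\calO_\grp^\times$-orbit of $\varphi$ \cite[Theorem~II.3.2]{Vig}. Then $\beta_\grp(B,\calO)=1$, so we may define
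\[
\beta(B,\calO)=\begin{cases}\prod_\grp\beta_\grp(B,\calO)&\text{if }D\simeq(K,-1),\\0&\text{otherwise}.\end{cases}
\]
The fact that a quadratic field can be selective in only one quaternion algebra goes back, for ordinary embeddings, to Arenas-Carmona \cite{AC}.

\begin{thm}\label{thm:main}
Let $\scrG$ be any genus of orders in $D$, and let $B\subset K$ be an order satisfying \eqref{eq:star}.
\begin{enumerate}
\item[(i)] For every $\calO\in\scrG$,
\begin{equation}\label{eq:main}
T(B,\calO)=\bigl(1+\beta(B,\calO)\bigr)\frac{h(B)}{|\SCl(\calO)|}\prod_\grp m_\grp(B),
\end{equation}
where the local biases entering $\beta(B,\calO)$ are given by Theorems~\ref{thm:ram} and~\ref{thm:inert}.
\item[(ii)] If $\beta(B,\calO)\ne0$, then $K\subseteq\Sigma_\scrG$, and $\beta(B,\calO')=(-1)^{\rho(\calO,\calO')|_K}\beta(B,\calO)$ for all $\calO'\in\scrG$. In particular, $B$ is selective if and only if $\beta(B,\calO)=\pm1$.
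\item[(iii)] If $B$ is not selective, then
\[
T(B,\calO)\le\max\{4,\,q_F+1\}\;T(B,\calO')\qquad\text{for all }\calO,\calO'\in\scrG.
\]
For every number field $F$ there is a non-selective pair $(B,\scrG)$ for which equality occurs.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Lemma~2.10]{XY}, we have $K\subseteq\Sigma_\scrG$ if and only if $K$ and $D$ ramify at the same real places and $\eta_\grp\circ\Nr$ is trivial on the normalizer of $\calO_\grp$ for all $\grp$. The condition at the real places says that $D$ and $(K,-1)$ agree there.

Suppose that $K\not\subseteq\Sigma_\scrG$. Then either $D\not\simeq(K,-1)$, or some local normalizer contains an element that reverses the signs on $\Emb(B_\grp,\calO_\grp)$. In both cases $\beta(B,\calO)=0$. Formula \eqref{eq:main} with $\beta=0$ is the case $K\cap\Sigma_\scrG=F$ of \cite[Proposition~4.3]{XY}.

Suppose that $K\subseteq\Sigma_\scrG$. If $D\not\simeq(K,-1)$, the two algebras differ at a finite prime that is non-split in $K$, and $\beta_\grp(B,\calO)=0$ there by Lemma~\ref{lem:algebra}. So in any case $\beta(B,\calO)=\prod_\grp\beta_\grp(B,\calO)$. We now follow the usual character argument (cf.~\cite{Kneser,SP84,Xu01}). Identify $K$ with $\varphi(K)$, and put
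\[
\Omega=K^\times\backslash\{g\in\wh D^\times\mid K\cap g\wh\calO g^{-1}=B\}/\wh\calO^\times.
\]
By \cite[Lemma~4.5]{XY}, $T(B,\calO)$ is the size of the fiber of $\Nr:\Omega\to\SCl(\calO)$ over the identity. By class field theory, $\wh\eta=\prod_\grp\eta_\grp$ is a nontrivial character of $\SCl(\calO)$ whose kernel is the image of $\wh K^\times$. Left translation by $\wh K^\times$ shows that all fibers over this kernel have the same size. Hence
\[
|\SCl(\calO)|\;T(B,\calO)=\sum_{g\in\Omega}\bigl(1+\wh\eta(\Nr g)\bigr).
\]
The map $g\mapsto(g_\grp^{-1}\varphi g_\grp)_\grp$ sends $\Omega$ onto $\prod_\grp\Emb(B_\grp,\calO_\grp)/\calO_\grp^\times$. Each of its fibers is a copy of $K^\times\backslash\wh K^\times/\wh B^\times$, and so has $h(B)$ elements. All $\calO_\grp^\times$-orbits in $\Emb(B_\grp,\calO_\grp)$ have the same measure, because every stabilizer is the image of $B_\grp^\times$. So the sum of $\kappa_\grp(\varphi,\cdot)$ over these orbits is $m_\grp(B)\beta_\grp(B,\calO)$. This proves (i).

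Conjugating $\wh\calO$ by $g\in\wh D^\times$ multiplies $\beta(B,\calO)$ by $\wh\eta(\Nr g)$. Together with (i), this proves (ii).

If $B$ is not selective, then $\beta=\beta(B,\calO)$ either vanishes or has a local factor of absolute value less than $1$. Corollary~\ref{cor:gap} gives $|\beta|\le\max\{3/5,\,q_F/(q_F+2)\}$. By (i) and (ii), the largest ratio $T(B,\calO)/T(B,\calO')$ is $(1+|\beta|)/(1-|\beta|)$. The inequality in (iii) follows.

To attain equality, choose a dyadic prime $\grq$ of norm $q_F$ and a quadratic extension $K$ in which it is inert. Let $D=(K,-1)$. We modify the pair $O_K\subset O_K+O_K\bfj$ at $\grq$ and at the primes ramified in $K$. At every other inert prime $L=Rx+O_K$, so the local factor is $1$.

In the local notation, let $L\ni x$ be any lattice with $Q(L)\subseteq R$. Then $X\cap\pi L=\emptyset$. For large $i$, the lattice $R+\pi^iL$ is an order with $\Lambda=2\pi^iL$. Its associated lattice is $L$, with $i_0=i+e$. So it suffices to prescribe $L$ and $j_\grp(B)$ at the chosen primes.
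\begin{itemize}
\item At a ramified prime take $L=Rx+\gra_f$ and $j=0$. Then $Z_0=\pm U_f(x)$, so $\beta_0=1$.
\item At $\grq$, if $q=q_F\ge4$, take $L=Rx+\pi^{-1}O_K$ and $j=0$. By \eqref{eq:coord}, $Z_0$ consists of the $q+2$ cells within distance $1$ of $x$. So $|\beta_0|=q/(q+2)$.
\item At $\grq$, if $q_F=2$, choose $w_0$ of norm $-1$, so that $E=Fx+Fw_0$ is split and $O_E=Rx+R(2x+w_0)/4$. Take $L=O_E+\gra_4$ and $j=1$. Then $Q(L)\subseteq R$ and $b=4$, and we may take $P=O_E$. Case (7) of Theorem~\ref{thm:inert}, with $c=0$ and $s=2$, gives $\beta_1=-3/5$.
\end{itemize}
The resulting pair $(B,\scrG)$ satisfies \eqref{eq:star} and attains the bound on $|\beta|$.
\end{proof}

\begin{rem}
The case left open in \cite[Remark~4.4(c)]{XY} is that of a non-selective $B$ with $K\subseteq\Sigma_\scrG$. The spinor trace formula of that paper does not extend to it. Its factor $2$ must be replaced by $1+\beta(B,\calO)$, and by (iii) this factor can depend on the spinor genus. Also, if no dyadic prime is inert in $K$, then Corollary~\ref{cor:gap} lowers the constant in (iii) to $3$.
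\end{rem}

The signs of the local biases compare the halves selected by different orders of $K$. For Eichler orders this comparison is the relative conductor formula of \cite{Mac} and \cite[Theorem~3.2]{XY}. Keep the base points $x_\grp$ fixed, and let $\varepsilon(B)\in\Z/2\Z$ be the parity of the number of primes with $\beta_{\grp,\,j_\grp(B)}<0$. Theorems~\ref{thm:ram} and~\ref{thm:inert} express it in terms of the conductor of $B$.

\begin{cor}\label{cor:mac}
Let $\scrG$ be any genus, and let $B,B'\subset K$ both be selective for $\scrG$. Then for all $\calO,\calO'\in\scrG$,
\[
\Delta(B,\calO)=\varepsilon(B)+\varepsilon(B')+\rho(\calO,\calO')|_K+\Delta(B',\calO')\quad\text{in }\Z/2\Z.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, we have $\beta=(-1)^{1+\Delta}$ for selective orders. By definition, $\beta(B,\calO)=(-1)^{\varepsilon(B)+\varepsilon(B')}\beta(B',\calO)$. Now apply part (ii) of the theorem.
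\end{proof}

\begin{ex}
We close with a numerical check in the language of ternary forms, which is not used in any proof. The forms
\[
x^2+3y^2+10z^2+3yz+xz,\qquad3x^2+4y^2+4z^2+4yz+3xz+3xy
\]
make up a genus with two spinor genera, and each has $8$ automorphisms. The relevant field is $K=\Q(\sqrt{-3})$. At the prime $2$ we are in case (7) of Theorem~\ref{thm:inert} with $c=0$ and $s=e=1$, so $(\beta_0,\beta_1,\beta_2)=(1,-3/7,3/5)$. The numbers of primitive representations of $1,4,16$ are $2,4,16$ for the first form and $0,10,4$ for the second, in agreement with these biases. The last pair exhibits the extremal ratio $4$ over $\Q$.
\end{ex}

\end{document}
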